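# Lines on quartic surfaces via Mordell–Weil lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev, Itenberg and Sertöz classified, with the aid of a computer, the smooth complex quartics with more than 52 lines. We give short proofs by hand of part of their theorem. A quartic with more than 60 lines is Schur's quartic. A quartic with more than 52 lines, one of them of type $(4,6)$, carries one of three configurations, with 54, 56 or 64 lines. A quartic with more than 48 lines has four coplanar ones. The rest of the classification between 53 and 60 lines is not recovered.

## 1. Introduction

### 1.1. Principal results

Let $X\subset\mathbb P^3$ be a smooth complex quartic. Denote by $\operatorname{Fn}(X)$ the incidence graph of its lines and by $N$ their number. A line $l\subset X$ has *type* $(p,q)$ if, among the cubics residual to $l$ in the planes through $l$, exactly $p$ consist of three lines and exactly $q$ consist of a line and an irreducible conic.

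By [2, Theorem 1.1], there are ten quartics with $N>52$ up to projective equivalence. They carry eight configurations, with $N=54,56,60$ or $64$. **This paper falls short of a new proof of that whole theorem.** We prove the following statements, using no computer, no Torelli theorem and no earlier bound on $N$.

**Theorem 1.1** (see §7.2). *If $N>60$, then $N=64$ and $X$ is projectively equivalent to Schur's quartic*
$$z_0(z_0^3-z_1^3)=z_2(z_2^3-z_3^3).$$

**Theorem 1.2** (see §5.3). *If $N>52$ and $X$ has a line of type $(4,6)$, then $N\in\{54,56,64\}$, the Picard number of $X$ is $20$, and $\operatorname{Fn}(X)$ is determined by $N$.*

These are the configurations called $\mathbf X_{54}$, $\mathbf X_{56}$, $\mathbf X_{64}$ in [2].

**Theorem 1.3** (see §6). *If $N>48$, then $X$ contains four coplanar lines.*

Two parts of [2, Theorem 1.1] are missing. We do not treat quartics with $53\le N\le60$ and no line of type $(4,6)$. Nor do we count the surfaces that realize $\mathbf X_{54}$ and $\mathbf X_{56}$.

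### 1.2. Contents of the paper

Earlier work is reviewed in §2. In §3 the lines skew to a given line become short vectors in a coset of a Mordell–Weil lattice. In §4 we show that a line meeting at least 18 others either gives rise to a symmetry of order 3 or has one of three types. For these types the lattice has rank at most six, and in §5 we count its short vectors by reducing modulo 2. Theorem 1.3 follows from three traces of a Gram matrix in §6, and Theorem 1.1 is proved in §7.

## 2. History of the subject

Schur [7] found the quartic with 64 lines in 1882. Segre [9] stated the bound $N\le64$ in 1943, using the pencil of cubics attached to a line and the count (3.1) below. Rams and Schütt [6] found and repaired an error in his proof. Their repair rests on 3-torsion sections and a family of quartics with a symplectic symmetry of order 3. Our §4.3 reproves what we need from [6, §§4, 6]. The term *special line*, and its characterization by such a symmetry, appear in Veniani [11], who also completed the list of equations of the ten quartics.

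The uniqueness of Schur's quartic and the absence of the values $61,62,63$ come from the enumeration in [2]. Degtyarev and Rams [3] reorganized this enumeration and extended it to $N>48$. Theorem 1.3 is theirs, even for quartics with simple singularities. Both papers depend on machine computation. Thus only our proofs are claimed as new; we know of no earlier proof of Theorem 1.1 by hand.

From [2] we borrow the types $(p,q)$, the coordinates of sections, the section $l^*$, and the idea of forcing imprimitivity by Nikulin's conditions [5]. Formulas equivalent to Lemma 3.1, which is a case of Shioda's height formula [10], are used there as a test within the enumeration. All of this is proved below in the form needed. Separating short vectors modulo 2 is a classical device of Minkowski and Voronoi. The spectral consequence of the Hodge index theorem is noted in [4], and trace estimates are standard for equiangular lines, see [1].

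## 3. The reduction

### 3.1. Planes and pencils

The quartic $X$ is a K3 surface. The lattice $L=H^2(X;\mathbb Z)$ is even and unimodular of signature $(3,19)$. Its sublattice $S=\operatorname{Pic}X$ is primitive and hyperbolic, of rank at most 20. The class $h$ of a plane section has $h^2=4$, and a line $a$ has $a^2=-2$, $a\cdot h=1$. The *valency* $\operatorname{val}a$ is the number of other lines meeting $a$.

A *plane* of $X$ is a set of four coplanar lines; their sum is $h$. Three pairwise intersecting lines belong to a plane, because concurrent lines lie in the tangent plane and plane sections of $X$ are reduced. Every line outside a plane $\{a_1,\dots,a_4\}$ meets exactly one $a_i$, so
$$\operatorname{val}a_1+\dots+\operatorname{val}a_4=N+8.\tag{3.1}$$
Three pairwise skew lines have at most four common transversals in $X$. Indeed, these lie in one ruling of a smooth quadric, on which $X$ cuts a curve of bidegree $(4,4)$.

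Fix a line $l$ of type $(p,q)$. The residual cubics form an elliptic pencil with fiber class $F=h-l$. Its reducible fibers are the $p$ triples of lines (*3-fibers*) and the $q$ unions of a line $n_i$ and a conic (*1-fibers*). Since $X$ has Euler number 24,
$$\operatorname{val}l=3p+q,\qquad 3p+2q\le24.\tag{3.2}$$
A section $s$ has degree $1+s\cdot l$. Hence the lines skew to $l$ are the sections with $s\cdot l=0$; we call them *linear sections*. From now on we assume $N>25$, so that they exist.

### 3.2. The Mordell–Weil lattice

Let $V\subset S$ be spanned by the fiber components, and put $P=V+\mathbb Zl$ and $M=F^\perp/V$. We use the following standard facts [8, 10]. The group $M$ is the Mordell–Weil group of the Jacobian of the generic fiber. Each class $D\in S$ with $D\cdot F=1$ is congruent modulo $V$ to exactly one section. The group $M$ acts on $X$ by fiberwise translations, preserving the holomorphic 2-form, and it is simply transitive on sections. We write $s+x$ for the translate of a section $s$.

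The action on the components of the reducible fibers gives homomorphisms
$$\epsilon\colon M\to\mathbb F_3^p,\qquad \varrho\colon M\to\mathbb F_2^q.$$
We write $|\cdot|$ for the Hamming weight and regard $\varrho x$ as a subset of $\{1,\dots,q\}$, the *support* of $x$. For a section $s$, put $I(s)=\{i: s\cdot n_i=0\}$. Then $I(s+x)=I(s)+\varrho x$.

Let $W=P^\perp\subset S\otimes\mathbb Q$, so that $\dim W\le18-2p-q$. Give $W$ the positive definite form $\langle x,y\rangle=-6\,x\cdot y$, and call $Q(x)=\langle x,x\rangle$ the *norm*. Orthogonal projection embeds $M/\text{torsion}$ in $W$ as a lattice of full rank, and it sends each section $s$ to a vector $w_s\in W$.

**Lemma 3.1.** *For a section $s$ and $0\ne x\in M$, with $s'=s+x$, one has*
$$Q(x)=24+12\,s\cdot s'-4|\epsilon x|-3|\varrho x|,\tag{3.3}$$
$$Q(w_s)=\tfrac43(10-p-q)+|I(s)|+4\,s\cdot l.\tag{3.4}$$

*Proof.* If $D\cdot F=0$, the component of $D$ in $P\otimes\mathbb Q$ lies in $V\otimes\mathbb Q$. Since $V/\mathbb ZF=pA_2\oplus qA_1$, the projection of $D$ to $W$ has norm
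$$-6D^2-2\sum_a(D\cdot a)^2-3\sum_i(D\cdot n_i)^2,$$
where $a$ runs over the lines in the 3-fibers. Apply this to $D=s'-s$ and $D=3s-l$. ∎

If $s$ is linear, then $l$ and $s$ have $\mu=p+q-|I(s)|$ common transversals, and (3.4) gives $0\le Q(w_s)\le\frac43(10-\mu)$. Thus *two skew lines have at most ten common transversals in $X$.*

Finally, put $k=s\cdot l$ and $k_\pm=(s\pm x)\cdot l$. Applying (3.4) to the three sections gives
$$k_+-k_-=\langle w_s,x\rangle,\qquad k_++k_-=2k+\tfrac12\bigl(Q(x)-|\varrho x|\bigr)+|I(s)\cap\varrho x|.\tag{3.5}$$

## 4. The arithmetic of pencils

### 4.1. Short vectors

Call $l$ *special* if $M$ has an element of order 3.

**Lemma 4.1.** *Let $x,y\in M$ be nonzero.*

1. *One has $Q(x)\equiv|\varrho x|\pmod 4$. The product $\langle x,y\rangle$ is an integer, congruent to $|\varrho x\cap\varrho y|$ modulo $2$ and to $-\epsilon x\cdot\epsilon y$ modulo $3$.*
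2. *One has $Q(x)+4|\epsilon x|+3|\varrho x|\ge24$.*
3. *If $x\ne\pm y$, then $Q(x)+Q(y)+|\varrho x|+|\varrho y|+2|\varrho(x+y)|\ge32-4p$.*
4. *One cannot have $Q(x)=|\varrho x|=1$.*
5. *If $x$ has order $3$, then $|\epsilon x|=6$. If $l$ is not special and $q\le7$, then $M$ is torsion free.*

*Proof.* Statements (1) and (2) follow from (3.3) and polarization. For (3), add the inequalities (2) for $x$, $y$, $x+y$, $x-y$, noting that each coordinate of $\epsilon$ vanishes on at least one of these four vectors. For (4), apply (2) to $3x$.

An element of order 3 has $Q=0$ and $\varrho=0$, so (3.3) and $p\le8$ give $|\epsilon x|=6$. An element of any other prime order has $Q=0$ and $\epsilon=0$, so (2) gives $q\ge8$. ∎

### 4.2. Large pencils

**Proposition 4.2.** *A non-special line of valency at least $18$ has type $(6,0)$, $(5,3)$ or $(4,6)$. For type $(4,6)$, there is a linear section $l^*$ with $w_{l^*}=0$ and $I(l^*)=\varnothing$.*

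*Proof.* Suppose that the type is neither $(6,0)$ nor $(5,3)$. By (3.2), it is $(4,6)$, $(5,4)$ or $(6,1)$, or else $3p+q\ge20$. We claim that $S/P$ has 3-torsion.

If not, $P/3P$ is a subspace of dimension $2+2p+q$ in the nondegenerate space $L/3L$. Choose a line $a_i$ in each reducible fiber and a second line $a_i'$ in each 3-fiber. The vectors $F$ and $a_i-a_i'$ lie in the radical of $P/3P$. The vectors $a_i$ and $l-\sum a_i$ complete them to an orthogonal basis, and have squares $1$ and $1-p-q$, respectively. So the radical has dimension $d=p+2$ if $p+q\equiv1\pmod3$, and $d=p+1$ otherwise.

The inequality $2+2p+q+d\le22$ leaves only $(4,6)$ and $(5,4)$. In both cases equality holds, $d=6$, and the nondegenerate part of $P/3P$ has determinant 1. Its orthogonal complement has dimension 12 and contains the radical, so it is a sum of six hyperbolic planes. Hence $\det L$ is a square modulo 3. This contradicts $\det L=-1$ and proves the claim.

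Take $D\in S\smallsetminus P$ with $3D\in P$. Since $l\cdot F=3$, we may assume that $D\cdot F\in\{0,1\}$. The value 0 would make $l$ special. So there is a section $l^*$ with $w_{l^*}=0$. By (3.4), $p+q\ge10$. Thus the type is $(4,6)$, and (3.4) gives $I(l^*)=\varnothing$ and $l^*\cdot l=0$. ∎

### 4.3. Special lines

**Lemma 4.3.** *Let $l$ be special, and let $\sigma$ be the translation by an element of order $3$. Then $\sigma$ is a projective transformation preserving $l$, with exactly two fixed points on $l$. Moreover, $p=6$, $q\le2$, and $\sigma$ permutes the lines of each 3-fiber cyclically.*

*Proof.* Translation by a 3-torsion point preserves divisor classes of degree 3 on the generic fiber, so $\sigma(l)-l\in V$. This class is orthogonal to $V$, because $\sigma$ preserves the components of the 1-fibers and $l$ meets each line of a 3-fiber once. Thus $\sigma(l)=l+cF$, and comparing squares gives $c=0$. Hence $\sigma$ preserves $l$ and $h=l+F$.

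As $\sigma$ has no fixed points on smooth fibers, the degree 3 map from $l$ to the base of the pencil is the quotient by $\sigma$. There are two fixed points on $l$, and a fiber through one of them meets $l$ nowhere else. An invariant line in a fiber passes through one of these points, so $q\le2$.

Suppose that the lines of a 3-fiber were invariant. They would all pass through one fixed point, where $d\sigma$ would be a scalar. A scalar with cube 1 and determinant 1 on a two-dimensional space is the identity. This is impossible for a nontrivial automorphism of finite order. Hence $p=6$ by Lemma 4.1(5). ∎

**Lemma 4.4.** *If a plane contains two special lines, its four lines are concurrent. A special line lies in at most two such planes.*

*Proof.* The symmetries $\sigma,\sigma'$ of the two special lines $l,l'$ induce the alternating group on the four lines. This group is transitive on triples, so the lines are either all concurrent or in general position.

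In the second case, choose $g\in\langle\sigma,\sigma'\rangle$ inducing the double transposition that exchanges $l$ and $l'$. Then $g^2$ preserves four lines in general position, so it is the identity on the projective plane they span. This plane is tangent to $X$ at $l\cap l'$. At that point $dg$ is an involution exchanging two directions, so $\det dg=-1$. But $g$ preserves the 2-form, a contradiction.

Finally, the common point is one of the two fixed points of $\sigma$ on $l$, and it determines the plane as the tangent plane. ∎

## 5. Counting sections of pencils

In this section $l$ is non-special, of one of the three types in Proposition 4.2. Thus $M$ is torsion free, and there are $\nu=N-19$ linear sections. A *root* is a vector of norm 2 in $M$. Two sections are *congruent* if they differ by an element of $2M$. There are $2^{\operatorname{rank}M}$ congruence classes, and $I$ is constant on each.

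### 5.1. Pencils of type $(6,0)$

**Proposition 5.1.** *If $X$ has a non-special line of type $(6,0)$, then $N\le59$.*

*Proof.* Two distinct congruent sections have the form $s\pm x$ with $x\ne0$. By (3.5) with $q=0$, they are not both linear. This gives $\nu\le32$ unless $\operatorname{rank}M=6$, that is, $\operatorname{rank}S=20$.

In that case, fix a linear section $s$. By (3.5),
$$k(x):=(s+x)\cdot l=\tfrac14Q(x)+\tfrac12\langle w_s,x\rangle.$$
All norms in $M$ are divisible by 4. Hence $k\bmod2$ is a quadratic form on $M/2M$, with polar form $\frac12\langle\ ,\ \rangle\bmod2$.

Both $|\det P|=3^8$ and the index of $F^\perp+\mathbb Zl$ in $S$ are odd. Therefore $S/2S$ is the orthogonal sum of the nondegenerate space $P/2P$ and the space $M/2M$ with this polar form. The radical of $S/2S\subset L/2L$ has dimension at most 2, so the polar form has rank at least 4. A quadratic form on $\mathbb F_2^6$ with this property has at most $2^5+2^3$ zeros. Thus $\nu\le40$. ∎

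### 5.2. Pencils of type $(5,3)$

Here $\operatorname{rank}M\le5$ and $Q(w_s)=\frac83+|I(s)|$ for a linear section $s$. Lemma 4.1(1),(3),(4) gives the following facts.

- One has $Q(x)\ge|\varrho x|$, and no vector has norm 1.
- Up to sign, at most one vector has norm 4.
- Up to sign, a root is determined by its support, which has two elements.

Two roots with different supports have odd product. So either there is at most one pair $\pm e$ of roots, or the roots form a system $A_2$. In the latter case we write them as $\pm e_1,\pm e_2,\pm e_3$, with $\sum e_i=0$ and $i\notin\varrho e_i$.

By (3.5), two distinct congruent linear sections have the form
$$m\pm x,\quad\text{with $m$ linear},\quad Q(x)=|\varrho x|\in\{2,3\},\quad I(m\pm x)=I(m)\sqcup\varrho x.\tag{5.1}$$
Suppose that a class contains three linear sections. The supports of their half-differences have size 2 or 3 and add up to zero, so they are the three 2-subsets. Thus the roots form $A_2$, and $|I|=3$ on this class. No class contains four linear sections, since they would form a regular tetrahedron parallel to the plane of the roots.

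Let $a$ and $b_i$ be the numbers of linear sections with $I=\varnothing$ and $I=\{i\}$, respectively. Number the fibers so that $b:=b_1$ is the largest $b_i$. We have $a\le3$, because $l$ is also a transversal of $n_1,n_2,n_3$.

**Lemma 5.2.** *If the roots form $A_2$ and $a\ge2$, then $a+b\le5$.*

*Proof.* Let $\alpha_1,\alpha_2$ be the vectors $w_s$ of two linear sections with $I=\varnothing$, and let $\beta$ run over the vectors of those with $I=\{1\}$. All these lines meet $n_2$ and $n_3$, so they are pairwise skew. Any two of them, together with $l$, have at most four common transversals. So their difference has $|\epsilon|\ge3$, and $|\epsilon(\alpha_1-\alpha_2)|\ge4$. Now (3.3) gives
$$Q(\alpha_1-\alpha_2)\in\{4,8\},\qquad Q(\beta-\alpha_i)\in\{5,9\},\qquad Q(\beta-\beta')\in4\mathbb Z.$$
In particular, $\langle\beta,\alpha_i\rangle\in\{\frac23,-\frac43\}$. If $a=3$, the uniqueness of the vector of norm 4 lets us choose $\alpha_1,\alpha_2$ with $Q(\alpha_1-\alpha_2)=8$.

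By (3.5), the $\alpha_i$ are orthogonal to the roots, and $\beta$ projects to the plane of the roots as $\pm\omega$, where $\omega=\frac13(e_2-e_3)$ has norm $\frac23$. Write $\beta=\pm\omega+\beta^\parallel+\beta^\perp$ as an orthogonal sum, with $\beta^\parallel$ in the span of the $\alpha_i$. The vector $\beta^\parallel$ is determined by the two products $\langle\beta,\alpha_i\rangle$, and $Q(\beta^\perp)=3-Q(\beta^\parallel)$ takes the following values.

| | $(\frac23,\frac23)$ | $(\frac23,-\frac43)$ | $(-\frac43,\frac23)$ | $(-\frac43,-\frac43)$ |
|---|---|---|---|---|
| $Q(\alpha_1-\alpha_2)=8$ | $7/3$ | $7/3$ | $7/3$ | $1/3$ |
| $Q(\alpha_1-\alpha_2)=4$ | $41/15$ | $29/15$ | $29/15$ | $29/15$ |

All $\beta^\perp$ lie on one rational line. Since $7$ and $41/29$ are not squares, they all have the same norm and agree up to sign.

In the first row, two vectors $\beta$ with equal $\beta^\perp$ would have a difference of norm in $\{0,\frac83\}+\{0,2\}$. This set contains no positive multiple of 4, so $b\le2$.

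In the second row, $a=2$ and at most three columns occur. Two vectors in the same column would have a difference of norm in $\{0,\frac83\}+\{0,4Q(\beta^\perp)\}$. This set contains no positive integer, so $b\le3$. ∎

**Proposition 5.3.** *If $X$ has a line of type $(5,3)$, then $N\le60$.*

*Proof.* We show that $\nu\le41$. Each value taken by $I$ on sections is taken on the same number $K$ of classes.

Suppose first that there is at most one pair $\pm e$ of roots. Then $\nu$ is the number of classes containing a linear section plus the number of pairs (5.1).

- If $a=0$, every pair has $x=\pm e$, and $m$ meets both lines $n_i$, $i\in\varrho e$. These have at most nine common transversals besides $l$. So $\nu\le32+9$.
- If $a>0$, at most $32-K+a$ classes contain a linear section. There are at most $a$ pairs with $|I|=2$ and at most $K$ with $|I|=3$. So $\nu\le32+2a\le38$.

Now let the roots form $A_2$. By (5.1), $b\le K$, and each value of $I$ of size 2 is taken by at most $K+a$ linear sections. So at most $3K+4a$ linear sections have $|I|$ even. A class with three linear sections contains a pair $m\pm e_1$ with $I(m)=\{1\}$, so there are at most $b$ such classes. Hence at most $3b+(2K+b)$ linear sections have $|I|$ odd.

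If $\varrho$ is onto, then $K\le4$, and $a+b\le5$ by Lemma 5.2 or by $b\le K$. Thus $\nu\le5K+4(a+b)\le40$.

Otherwise the image of $\varrho$ consists of the even subsets. Then $K\le8$ and $|I|$ has constant parity. If it is even, $\nu\le3K+4a\le36$. If it is odd, each section meeting $n_1$ meets exactly one of $n_2,n_3$. A plane containing $n_1$ would then give $h\cdot(n_2+n_3)=3$, which is false. So $\operatorname{val}n_1\le12$ by (3.2), that is, $b_2+b_3\le11$. The same holds for the other two pairs of indices, so $\sum b_i\le16$ and $\nu\le16+3K\le40$. ∎

### 5.3. Pencils of type $(4,6)$: proof of Theorem 1.2

A line of type $(4,6)$ is not special, by Lemma 4.3. Here $\operatorname{rank}M\le4$. Take $l^*$ as the origin. By (3.4), $Q(x)-|\varrho x|$ is a nonnegative multiple of 4, and it vanishes exactly when $l^*+x$ is a line. We then call $x$ *tight*.

By Lemma 4.1, no vector has norm 1, and non-proportional roots have disjoint supports and are orthogonal. The same lemma shows that
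$$\text{a vector of norm 3 is determined up to sign by its support.}\tag{5.2}$$
Let $\pm e_1,\dots,\pm e_t$ be the roots, so that $t\le3$. Let $\bar M$ be the projection of $M$ to their orthogonal complement. The kernel of this projection is $\sum\mathbb Ze_i$: a vector in it has coordinates in $\frac12\mathbb Z$, so modulo the roots it has norm at most $\frac32$ and vanishes.

Let $x\in M$ have image $\bar x$. Put $u_i=\langle x,e_i\rangle$ and $v_i=|\varrho x\cap\varrho e_i|$. Let $g$ be the size of the *outer support* $\varrho x\smallsetminus\bigcup\varrho e_i$. Then
$$Q(x)-|\varrho x|=Q(\bar x)-g+\sum_i\bigl(\tfrac12u_i^2-v_i\bigr).$$
We have $u_i\equiv v_i\pmod 2$, and adding $e_i$ to $x$ replaces $(u_i,v_i)$ by $(u_i+2,2-v_i)$. This operation has three orbits. On them, the minimum of $\frac12u_i^2-v_i$ is $0$, $-\frac12$, $-2$, attained three times, twice and once, respectively.

Let $j$ and $f$ be the numbers of indices $i$ in the second and third orbits. It follows that $Q(\bar x)-(\frac j2+2f+g)$ is a nonnegative multiple of 4. If it is positive, $\bar x$ has no tight lift. If it is zero, we call $\bar x$ *tight*, and the number of its tight lifts is its *weight* $2^j3^{t-j-f}$. Therefore
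$$N=19+3^t+2\Sigma,$$
where $\Sigma$ is the sum of the weights over the pairs $\pm\bar x\ne0$ of tight vectors.

The shortest tight lift of a nonzero tight vector has norm $j+2f+g$ and is not a root, so
$$j+2f+g\ge3.\tag{5.3}$$
Hence nonzero vectors of $\bar M$ have norm at least $3-\frac t2$. Consequently, if $x\ne\pm y$ in $\bar M$ are congruent modulo $2\bar M$, then
$$Q(x)+Q(y)-2|\langle x,y\rangle|\ge12-2t.\tag{5.4}$$

The outer support and the parities of the $u_i$ are linear functions on $\bar M/2\bar M$. For $t\le2$ we bound the contribution to $\Sigma$ of each class in this group. The zero class contributes nothing, since tight vectors have norm at most 6. A tight vector is recorded as (norm; weight).

**The case $t=0$.** Here $N>52$ means $\Sigma\ge17$. By (5.4), two tight pairs in one class are orthogonal and have norm 6. There cannot be three, say $x,y,z$, since $\frac12(x+y)$ and $\frac12(x+z)$ would have product $\frac32$. So a class contributes at most 2 if $g=6$, nothing if $g=0$, and at most 1 otherwise. There are at least as many classes with $g=0$ as with $g=6$. Hence $\Sigma\le16$, and this case is excluded.

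**The case $t=1$.** We need $\Sigma\ge16$. Call a vector of $\bar M$ *odd* if $j=1$ and *even* if $j=0$. Even vectors lie in $M$, and odd ones have non-integral norm. By (5.3), the nonzero tight vectors are the odd $(g+\frac12;2)$ with $g\ge2$, the even $(g;3)$ with $g\ge3$, and the even $(g+2;1)$ with $g\ge1$. By (5.4), an odd class contributes at most 2.

Two tight pairs in an even class are orthogonal. This follows from (5.4) unless both have norm 6, and in that case we also use that their product is even, by Lemma 4.1(1). So the class contains at most three tight pairs. By (5.4), a pair of weight 3 shares its class only if it is a pair $\pm x$ of norm 4 and the others have norm 6. There is then just one other pair: given two, $y$ and $z$, the even vector $\frac12(y+z)\in M$ would have product $\frac32$ with $\frac12(x+y)\in\bar M$.

Thus even classes with $g=0,1,2,3,4$ contribute at most $0,1,1,3,4$, respectively. The value 4 requires an odd vector, namely $\frac12(x+y)$.

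If there are no odd vectors, each class contributes at most $g$, and less if $g=2$ or $4$. The sum of $g$ over all classes is at most 16, and over those with odd $g$ it is at most 12. So $\Sigma\le15$.

Otherwise there are at most four odd classes and three nonzero even ones. To have $\Sigma\ge16$, the even ones must have $g=(4,3,1)$ or $(4,4,0)$, and all four odd ones must contribute. Adding a class with $g=4$ complements the outer support, so every odd class has $g=2$. This excludes $(4,3,1)$ by parity. For $(4,4,0)$, two odd classes have the same outer support. Their tight vectors lift to vectors of norm 3 with equal supports, contrary to (5.2). So $t\ne1$.

**The case $t=2$.** We need $\Sigma\ge13$. The nonzero tight vectors are as follows.

| | $g=0$ | $g=1$ | $g=2$ |
|---|---|---|---|
| $j=0$ | $(4;1)$ | $(3;3)$, $(5;1)$ | $(4;3)$, $(6;1)$ |
| $j=1$ | $(\frac52;2)$ | $(\frac72;2)$ | $(\frac52;6)$, $(\frac92;2)$ |
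| $j=2$ | none | $(2;4)$ | $(3;4)$ |

A class contains at most two tight pairs. Otherwise, as $\operatorname{rank}\bar M\le2$, two of its vectors would make an angle of at most $60^\circ$, and their difference would have norm at most $6<8$. By (5.4), the norms of two pairs in a class add up to at least 8. So a class contributes at most $2,4,6$ for $g=0,1,2$. It contributes more than 4 only by containing one pair $(\frac52;6)$ or two pairs $(4;3)$.

Suppose that the latter does not occur. Then $\Sigma\ge13$ forces the three nonzero classes to have $g=(1,1,2)$ or $(2,2,0)$, each class with $g=2$ containing a pair $(\frac52;6)$. For $(1,1,2)$, another class has $j=1$, so $\Sigma\le6+2+4$. For $(2,2,0)$, (5.2) shows that the two pairs $(\frac52;6)$ have $u_i$ odd for different $i$. The third class then has $j=2$, $g=0$, and $\Sigma=12$. Both are contradictions.

So some class contains two vectors $x\pm y$ of kind $(4;3)$. Then $x,y$ are orthogonal minimal vectors, of kind $(2;4)$, and they form a basis of $\bar M$. We get $\Sigma=4+4+6$ and $N=56$. A basis of $M$ is
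$$e_1,\quad e_2,\quad x+\tfrac12(e_1+e_2),\quad y+\tfrac12(e_1+e_2).$$
By Lemma 4.1(1), after renumbering the supports are $\{1,2\}$, $\{3,4\}$, $\{1,3,5\}$, $\{1,4,6\}$.

**The case $t=3$.** We need $\Sigma\ge4$. Then $\bar M=\mathbb Zx$, with $x$ tight and $g=0$. By (5.3), the possibilities are as follows.

| $(j,f)$ | $(3,0)$ | $(1,1)$ | $(2,1)$ | $(0,2)$ | $(1,2)$ | $(0,3)$ |
|---|---|---|---|---|---|---|
| $x$ | $(\frac32;8)$ | $(\frac52;6)$ | $(3;4)$ | $(4;3)$ | $(\frac92;2)$ | $(6;1)$ |

A higher multiple of $x$ is tight only in the first column, where $2x$ is of kind $(6;1)$. So only the first three columns remain, giving $N=64,58,54$. In each of them, $(j,f)$ determines $M$ and $\varrho$ up to renumbering.

**End of the proof.** It remains to find $\epsilon$, which we extend to $M\otimes\mathbb Z[\frac12]$. By Lemma 4.1(2), roots have $|\epsilon|=4$. Up to permutations and sign changes of coordinates, three pairwise orthogonal vectors of Hamming weight 4 in $\mathbb F_3^4$ are
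$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1).$$
Their orthogonal complement is spanned by $c=(1,-1,-1,1)$.

If $t=3$, take these to be the $\epsilon e_i$, so that $\epsilon x\in\mathbb F_3c$. By Lemma 4.1(1), $Q(2x)\equiv0\pmod3$ if $\epsilon x=0$, and $Q(2x)\equiv2\pmod 3$ otherwise. This excludes $Q(2x)=10$, that is, $N=58$. In the other two cases it gives $\epsilon x=0$.

If $t=2$, then $|\epsilon x|,|\epsilon y|\equiv1\pmod3$, and orthogonality to $\epsilon e_1$ makes both equal to 4. So we may take the three vectors above to be $\epsilon e_1,\epsilon e_2,\epsilon x$, and then $\epsilon y=\pm c$. The two signs are exchanged by the automorphism $e_1\leftrightarrow e_2$, $x\mapsto x$, $y\mapsto-y$ of $M$, followed by a signed permutation of the coordinates. This automorphism preserves $\varrho$ up to renumbering.

Thus $N\in\{54,56,64\}$, and $\operatorname{rank}M=4$, so the Picard number is 20. Moreover, $N$ determines $(M,\varrho,\epsilon)$ up to relabeling the lines in the fibers. These data determine the linear sections, their intersections with the fibers and, by (3.3), their mutual intersections. So they determine $\operatorname{Fn}(X)$. ∎

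## 6. Triangle free configurations

*Proof of Theorem 1.3.* Suppose that $X$ has no plane and that $N\ge49$. Choose 49 lines $a_i$, and let $A$ be their adjacency matrix. Their graph has no triangles. By (3.2), its degrees $d_i$ are at most 12. Let $u\le10$ be the mean of the numbers $d_i-2$.

Let $J$ be the all-ones matrix. The matrix $G=2\,\mathrm{Id}-A+\frac14J$ is minus the Gram matrix of the vectors $a_i-\frac14h\in h^\perp$, so it has rank at most 19. Expanding and using $\operatorname{tr}A^3=0$, we find
$$\tfrac1{49}\operatorname{tr}G=\tfrac94,\qquad \tfrac1{49}\operatorname{tr}G^2=\tfrac{145}{16}+\tfrac u2,$$
$$\tfrac1{49}\operatorname{tr}G^3=20+6u+\tfrac3{4\cdot49}\sum(d_i-2)^2-\tfrac{147}{16}u+\tfrac{2401}{64}\ \ge\ \tfrac{3681}{64}-\tfrac{51}{16}u+\tfrac34u^2.$$

Discard 30 zero eigenvalues of $G$ and write the other 19 as $\lambda+\delta_i$, where $\lambda=\frac{441}{76}$ and $\sum\delta_i=0$. Put $y=\frac1{49}\sum\delta_i^2$. The second trace gives $u=2y+\frac{607}{76}$, so $0\le y<1.01$. The third gives
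$$\tfrac1{49}\sum\delta_i^3=\tfrac1{49}\operatorname{tr}G^3-\tfrac94\lambda^2-3\lambda y\ \ge\ 4.14+\tfrac{27}{152}y+3y^2.$$
On the other hand, $\sum\delta_i^3\le(49y)^{3/2}$. Hence $7y^{3/2}-3y^2\ge4.14$. But this function increases on $[0,1.01]$, and its value at $1.01$ is less than $4.05$. ∎

## 7. Proof of the principal result

### 7.1. Large configurations

**Proposition 7.1.** *If $N>60$, then $X$ has a non-special line of valency at least $18$.*

*Proof.* Suppose not. There is a plane by Theorem 1.3, and by (3.1) every plane contains a line of valency at least 18, hence a special line.

Let $l$ be special, of type $(6,q)$. Its symmetry $\sigma$ acts freely on the linear sections, so there are $3m$ of them, and
$$N=19+q+3m,\qquad 0\le q\le2.$$
Thus $m\ge14$. Each line in a 3-fiber of $l$ has valency $3+m$. If $m\ge15$, all six planes through $l$ consist of special lines, contrary to Lemma 4.4. So $m=14$ and $N\le63$, and each plane consists of one special line and three lines of valency 17.

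Let $Z\in S$ be the sum of the $z$ special lines, and let $Y$ be the sum of the $y$ lines of valency 17. For a special line $l$ we have $Z\cdot l=\delta-2$, with $0\le\delta\le q\le2$. By (3.2), a line $a$ of valency 17 lies in $r=4$ or $5$ planes. It cannot lie in a 1-fiber of a special line, since it would then be $\sigma$-invariant and have valency $1$ modulo $3$. Therefore $Z\cdot a=r$.

The three lines of valency 17 in a plane are permuted by $\sigma$, so they have the same $r$. Intersecting $Z$ with this plane gives
$$z=3r+\delta-2.$$
It follows that $r$ and $\delta$ are the same for all planes. Counting incidences gives $ry=18z$, so $r$ divides $18(2-\delta)$.

If $\delta=2$, then $y=54$ and $z\ge12$, contrary to $N\le63$. The value $\delta=1$ is excluded by divisibility. So $\delta=0$, $r=4$ and $z=10$. Adding up the 60 planes gives $6Z+4Y=60h$, that is,
$$Z=2(15h-Y-Z).$$
Since $Z^2=-20$, the class $\frac12Z\in S$ has square $-5$. This is impossible in an even lattice. ∎

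### 7.2. Proof of Theorem 1.1

By Propositions 7.1, 4.2, 5.1 and 5.3, a quartic with $N>60$ has a line of type $(4,6)$. By Theorem 1.2, $N=64$ and the graph $\operatorname{Fn}(X)$ is unique. Schur's quartic has 64 lines [7], so $X$ has the same graph.

Factoring the two sides of Schur's equation gives planes $\alpha_1,\dots,\alpha_4$ and $\beta_1,\dots,\beta_4$, and sixteen lines $\alpha_i\cap\beta_j$. Each of these lines lies in six planes. For the line $z_0=z_2=0$, these are $z_0=0$, $z_2=0$, and $z_2=\zeta z_0$ with $\zeta^4=1$. The other lines are equivalent to this one, since the symmetries of a binary quartic with distinct roots are transitive on its roots.

Planes are the 4-cliques of the graph, so $X$ also has eight such planes and sixteen such lines. By Propositions 4.2 and 5.1, the sixteen lines are special. By Lemma 4.4, the four lines in each of the eight planes are concurrent.

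The common points in $\beta_1$ and $\beta_2$ are distinct, because $X$ has different tangent planes there. Both points lie in every $\alpha_i$. So the planes $\alpha_i$ share a line, and likewise the planes $\beta_j$. The products $\prod\alpha_i$ and $\prod\beta_j$ of their equations cut the same divisor on $X$. Hence $X$ is given by $\prod\alpha_i=c\prod\beta_j$ for a constant $c\neq0$. The two common lines are skew, as otherwise $X$ would be a cone. In suitable coordinates, $X$ is therefore
$$\varphi(z_0,z_1)=\psi(z_2,z_3).$$

The symmetry $\sigma$ of the line $\alpha_1\cap\beta_1$ permutes cyclically the other three lines in $\alpha_1$, and also those in $\beta_1$. So the roots of $\varphi$ and those of $\psi$ form equianharmonic quadruples. Both forms are then $\mathrm{GL}_2(\mathbb C)$-equivalent to $u(u^3-v^3)$, and $X$ is Schur's quartic. ∎
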